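# Weighted matrix completion at the optimal sampling rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study completion of an $n\times n$ matrix of rank $r$ and incoherence $\mu$ with a prior subspace and a weight $\omega$. For row and column priors of effective dimension $s$, we prove that
$$m\gtrsim \mu r\Big(s+\frac{\omega n}{\log(e/\omega)}\Big)\log n$$
entries suffice for every $\omega\in(0,1]$. For all $\omega\le n^{-c}$ we prove matching lower bounds, giving the rate $\Theta(\mu r(s\log n+\omega n))$. For arbitrary prior subspaces we reduce the sampling rates stated by López and cover all weights. This requires repairing his penalty, for which we give a counterexample. Finally, we show that adversarial noise is amplified only by an absolute constant in mean absolute error.

## 1. Setting and previous results

Matrices are complex and $n_1\times n_2$, with $n=n_1\ge n_2$, $n\ge2$ and $N=n_1n_2$. The operator, nuclear and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_F$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise. The matrix unit at position $f$ is $\mathbf e_f$.

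Let $\Omega$ be a uniformly random set of $m\le N$ positions. We observe $y$ with $\|P_\Omega D-y\|_2\le\eta$, and call $X$ *feasible* if $\|P_\Omega X-y\|_2\le\eta$. The prior is a linear space $T$ of matrices. Put
$$K=N\max_f\|P_T\mathbf e_f\|_F^2 .$$

**López's theorem.** López [1] minimizes
$$\|\omega P_TX+P_{T^\perp}X\|_* \tag{1}$$
over feasible $X$. Let $\rho$ be the largest rank in $T$, and put $M_1=K/\rho$. Let $M_0\rho/n_2$ be the largest squared row or column norm of a contraction in $T$. The main theorem of his arXiv text assumes one of the following:

- (L1) $m\gtrsim K\log^3n$ and $0<\omega\le\sqrt{M_1/N}\,\log(n_1+n_2)$;
- (L2) $m\gtrsim\omega\max\{M_0,\sqrt{M_1}\}\rho n\log^2n$ and $(8\rho\log n)^{-1/2}\le\omega\le1$.

It asserts exact recovery of $D\in T$ with probability $1-O(1/n)$. It also asserts a Frobenius bound in which the model error is multiplied by $\sqrt{N\log n/m}$.

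**The best results elsewhere.**

- *No prior.* Improving on Chen [3] and Ding–Chen [4], Hariri [5] and Yan et al. [6] recently proved noiseless recovery from $O(\mu rn\log n)$ entries. This matches the Candès–Tao lower bound [2].
- *Row and column priors.* Let $s$ be the dimension of the prior spaces times their coherence. For exact priors, Chen [3], improving on [7], obtained $O(\mu rs\log s\log n)$. The weighted analysis of Eftekhari–Yang–Wakin [8] needs at least order $\mu rn\log n$ entries. Yang–Ma [9] treat random noise and inexact priors by nonconvex methods. Ledent et al. [10] bound the absolute loss under independent noise.
- *Adversarial noise.* The Frobenius bound of Candès–Plan [11] exceeds the ideal level $\sqrt{N/m}\,\eta$ by a factor $\sqrt{n_2}$. Krahmer–Stöger [12] showed that a dimensional loss is intrinsic to the geometry of the program in that norm.

## 2. Results

### 2.1 The penalty must be repaired

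**Proposition 1.** *The exact recovery assertion of [1] fails under both (L1) and (L2).*

*Proof.* Take $n_1=n_2=n$, $\eta=0$, $D=\mathbf 1\mathbf 1^*$ and $T=\mathbb CD$, so that $K=1$. Suppose some row is unobserved, which is certain if $m<n$. Multiplying that row by $1-x$ gives a feasible matrix. The square of its objective (1) is
$$\omega^2(n-x)^2+(n-1)x^2 .$$
For every $\omega>0$ this has negative derivative at $x=0$. So $D$ is not a minimizer, although (L1) permits $m\asymp\log^3n$.

For (L2), take $\omega=1$, $D=\mathbf 1\mathbf 1^*+\mathbf e_{(1,1)}$ and $T=\mathbb CD$. Then $\rho,M_0,M_1\le2$. If $m\asymp n\log^2n$, position $(1,1)$ is unobserved with probability $1-o(1)$. In that case $\mathbf 1\mathbf 1^*$ is feasible and has nuclear norm $n<n+1=\|D\|_*$. ∎

We therefore minimize the norm
$$\|X\|_\omega=\min_{A\in T}\big\{\|A\|_*+\omega^{-1}\|X-A\|_*\big\},\qquad 0<\omega\le1. \tag{2}$$
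For row and column priors, this penalty appears in Chiang–Hsieh–Dhillon [13]. The rescaled penalty $\omega\|X\|_\omega$ agrees with (1) on $T$, and agrees with it everywhere when $\omega=1$. Also $\|X\|_*\le\|X\|_\omega\le\omega^{-1}\|X\|_*$.

### 2.2 Main theorem

Fix $D_0\in T$ of rank $r\ge1$, with compact SVD $U\Sigma V^*$. Put $P_U=UU^*$, $P_V=VV^*$ and $E=UV^*$.

Let $P_L,P_R$ be any orthogonal projections with $P_LXP_R=X$ for all $X\in T$. The identities are always allowed. Let $\alpha,\beta,a,b$ be the largest diagonal entries of $P_U,P_V,P_L,P_R$, respectively. For $0<w\le1$, write $w_\sharp=w/\log(e/w)$.

**Theorem 2.** *There are absolute constants $C_0,C$ such that the following holds. Let $0<\omega\le1$ and $\ell\ge\log(2n)$. Assume one of*

- *(a) $m\ge C_0\,(K\ell+\omega^2rN)$;*
- *(b) $m\ge C_0\big(K+\omega N(\alpha+\beta)+\omega\sqrt{KrN}\big)\ell$;*
- *(c) $m\ge C_0N\big(\alpha b+a\beta+\omega_\sharp(\alpha+\beta)\big)\ell$.*

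*Put $\gamma=\omega$ in cases (a) and (b), and $\gamma=\min\{1,\omega+\sqrt{mab}\}$ in case (c). Put $\bar\eta=\sqrt{N/m}\,\eta$.*

*With probability at least $1-e^{-\ell}$, simultaneously for all $D,y,\eta$ with $\|P_\Omega D-y\|_2\le\eta$, every minimizer $\hat D$ of (2) over the feasible set satisfies*
$$\frac{\|\hat D-D\|_1}{\sqrt N}\le C\Big(\frac{\|D-D_0\|_\omega}{\sqrt r}+\bar\eta\Big), \tag{3}$$
$$\|\hat D-D\|_F\le C\gamma\sqrt{N/m}\,\big(\|D-D_0\|_\omega+\sqrt r\,\bar\eta\big)+C\bar\eta . \tag{4}$$

For square matrices with $\alpha,\beta\le\mu r/n$ and $a,b\le s/n$, condition (c) gives the rate in the abstract.

**Theorem 3 (lower bounds).** *Let $n_1=n_2=n$, $\mu\ge1$ and $s\ge2$. Suppose $n/s$ is an integer dividing the integer $n/(\mu r)$. There are a space $T$ with $a=b=s/n$, and rank-$r$ matrices $D_0,D_1\in T$ with $\alpha=\beta=\mu r/n$, such that the following hold for $\eta=0$.*

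1. *If $m\le\min\{\frac18\mu rs\log n,\,N/4\}$, every algorithm fails on $D_0$ or on $D_1$ with probability at least $\frac12n^{-1/2}$.*
2. *If $m\le\frac12\omega\mu rn$, minimizing (2) fails on $D_0$ with probability at least $\frac12$.*

### 2.3 What is new

**Sharp dependence on the weight.** Fix $c>0$ and consider the sparse regime $\mu rs\log n\le N$. At confidence $1-1/n$, Theorems 2 and 3 give the worst-case sample complexity
$$\Theta\big(\mu r(s\log n+\omega n)\big)\qquad\text{for every }0<\omega\le n^{-c},$$
with constants depending only on $c$. For $\omega\le s/n$ the rate is $\mu rs\log n$, which no algorithm can improve. This removes the factor $\log s$ from [3]. Condition (L1) asks for $s^2\log^3n$ entries here. At $\omega=1$, condition (c) contains the rate of [5, 6].

**Arbitrary subspaces.** Throughout the weight range of (L1), condition (a) needs only $O(K\log^2n)$ entries. It needs $O(K\log n)$ when $\omega\le\sqrt{M_1\log n/N}$.

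If $E\in T$, then $\alpha,\beta\le M_0\rho/n_2$. Condition (b) then gives the rate
$$\big(K+\omega\max\{M_0,\sqrt{M_1}\}\rho n\big)\log n$$
for every weight. Proposition 1 shows that some assumption on $D_0$ is needed for this rate. In both (a) and (b), the model term in (4) is at most $C\sqrt{N/m}\,\|D-D_0\|_*$, with no logarithm.

**Dimension-free stability.** For $D=D_0$, inequality (3) reads
$$\frac1N\|\hat D-D\|_1\le C\frac{\eta}{\sqrt m}.$$
Thus the mean absolute error is at most a constant times the root mean square of the noise, even if the noise is chosen after seeing $\Omega$. To my knowledge this is new even for $\omega=1$, where it improves the consequence of [11] by a factor $\sqrt{n_2}$. It is optimal, because $\mathbf 1\mathbf 1^*$ and $(1+\eta/\sqrt m)\mathbf 1\mathbf 1^*$ can produce the same data.

**What remains open.** I do not determine the rate for every weight. For $\omega=n^{-o(1)}$ and $\omega<1$, the upper and lower bounds may differ by a factor $\log n/\log(e/\omega)$.

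**Credit for methods.** The certificate in case (c) is the permutation-averaged form of Gross's golfing scheme [14] introduced by Yan et al. [6]. The pairing of batch size with moment order and the use of mixed row and entry moments also appear there. We run this construction on a smaller space and estimate it in a weighted dual norm. The proof of (3) adds a contraction argument in the spirit of Talagrand [15].

## 3. Reduction to three inequalities

Put $\varepsilon=C_0^{-1/2}$. Constants $C$ are absolute and independent of $C_0$, and we take $\varepsilon$ sufficiently small.

Suppose $\omega>1/2$. Then (a) is impossible, and $\gamma\ge1/2$. Since $\omega_\sharp>1/4$, either (b) or (c) implies (c) with $P_L=I$, $P_R=I$ and constant $C_0/5$. So we may assume that either $\omega\le1/2$, or we are in case (c) with identity projections.

In cases (a) and (b), put $S=T$, $T'=\{0\}$ and $\nu=K/N$. In case (c), put
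$$T'=\{X:P_LXP_R=X\},\quad S=\{X\in T':(I-P_U)X(I-P_V)=0\},\quad \nu=\alpha b+a\beta .$$
Let $P$ be the orthogonal projection onto $S$, and let $Q=I-P$.

In case (c) we have $P_U\preceq P_L$ and $P_V\preceq P_R$, and
$$PX=P_UX(P_R-P_V)+P_LXP_V. \tag{5}$$
The two right factors are orthogonal to each other. Hence
$$\|\text{row }i\text{ of }P\mathbf e_{(g,h)}\|_2^2\le c_{ig}:=b|(P_U)_{ig}|^2+\beta|(P_L)_{ig}|^2. \tag{6}$$
The array $(c_{ig})$ is symmetric with row sums at most $\nu$. Since $\beta\le b$, we also have $c_{ig}\le b\alpha^2+\beta a^2\le\nu^2/\beta$.

In all three cases, therefore,
$$\|P\mathbf e_f\|_F^2\le\nu,\qquad N\nu\ge1,\qquad N\nu\ell\le\varepsilon^2m .$$

Define the seminorms
$$\Delta(H)=\min\{\|A\|_*+\omega^{-1}\|B\|_*:\ A\in T',\ H-A-B\in S\},\qquad \|H\|_\Omega=\sqrt{N/m}\,\|P_\Omega H\|_2 .$$
Note that $\Delta(H)\le\|H\|_\omega$. Put $z=\min\{\sqrt r,\ \sqrt{m/N}/(24\gamma)\}$.

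**Proposition 4.** *With probability at least $1-e^{-\ell}$, every matrix $H$ satisfies*
$$\|H\|_F\le2\|H\|_\Omega+3\gamma\sqrt{N/m}\,\Delta(H), \tag{A}$$
$$\|H\|_1/\sqrt N\le6\|H\|_\Omega+\Delta(H)/\sqrt r, \tag{B}$$
$$|\langle E,H\rangle|\le C\sqrt r\,\|H\|_\Omega+\tfrac18\Delta(H)+z\|H\|_F. \tag{C}$$

*Proof of Theorem 2 from Proposition 4.* We first show that every $X$ satisfies
$$\|X\|_\omega\ge\operatorname{Re}\langle E,X\rangle+\tfrac12\Delta(X). \tag{7}$$

Let $\omega\le1/2$, and let $X=A'+B$, with $A'\in T$, attain the minimum in (2). Put $A=(I-P_U)A'(I-P_V)$ in case (c), and $A=0$ otherwise. Then $A\in T'$ and $A'-A\in S$. The sum of $E$ and the polar factor of $A$ is a contraction. Testing $A'$ against it gives
$$\|A'\|_*\ge\operatorname{Re}\langle E,A'\rangle+\|A\|_* .$$
Also $\omega^{-1}\|B\|_*\ge\operatorname{Re}\langle E,B\rangle+\frac1{2\omega}\|B\|_*$. Adding these proves (7). In the case of identity projections, use $\|X\|_\omega\ge\|X\|_*$ and argue with $A'=X$, $B=0$.

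Now put $F=D-D_0$ and $H=\hat D-D$. Feasibility gives $\|H\|_\Omega\le2\bar\eta$. Since $D_0\in S$, optimality and (7) give
$$\|D_0\|_*+\|F\|_\omega\ge\|\hat D\|_\omega\ge\|D_0\|_*+\operatorname{Re}\langle E,F+H\rangle+\tfrac12\Delta(F+H).$$
Thus $\frac12\Delta(H)\le\frac52\|F\|_\omega+|\langle E,H\rangle|$.

Substituting (A) into (C) gives $|\langle E,H\rangle|\le C\sqrt r\,\bar\eta+\frac14\Delta(H)$. Hence
$$\Delta(H)\le10\|F\|_\omega+C\sqrt r\,\bar\eta .$$
Now (B) gives (3), and (A) gives (4). ∎

## 4. Probabilistic tools

Write $[Y]_k=(\mathbb E|Y|^k)^{1/k}$. "With high probability" (w.h.p.) means with failure probability at most $e^{-6\ell}$. By Markov's inequality,
$$|Y|\le e^{6\ell/k}[Y]_k\quad\text{w.h.p.} \tag{8}$$
Unless stated otherwise, we use $k=2\ell$.

### Independent samples

Let $f_1,\dots,f_m$ be independent uniform positions. For $J\subset[m]$ and $q=|J|/N$, put
$$\mathcal R_JZ=q^{-1}\sum_{j\in J}Z_{f_j}\mathbf e_{f_j},\qquad \|Z\|_J^2=q^{-1}\sum_{j\in J}|Z_{f_j}|^2 .$$
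Then $\mathbb E\mathcal R_J=I$ and $|\langle\mathcal R_JZ,H\rangle|\le\|Z\|_J\|H\|_J$.

We will prove inequalities of the form "$\Phi(H)\le\|H\|_{[m]}$ for all $H$", with $\Phi$ deterministic. They will hold on an intersection $\mathcal G$ of at most $7\ell$ high-probability events. They transfer to $\Omega$ as follows.

Form $\Omega$ by padding $\{f_1,\dots,f_m\}$ to size $m$ with uniformly chosen new positions. By symmetry, $\Omega$ is uniform and $\mathbb E(\|H\|_{[m]}^2\mid\Omega)=\|H\|_\Omega^2$. With probability at least $1-14\ell e^{-6\ell}\ge1-e^{-\ell}$, we have $\mathbb P(\mathcal G\mid\Omega)\ge1/2$. For such $\Omega$ and every $H$,
$$\Phi(H)\le\big(\mathbb E(\|H\|_{[m]}^2\mid\Omega,\mathcal G)\big)^{1/2}\le\sqrt2\,\|H\|_\Omega. \tag{9}$$

### Moment bounds

We use Rosenthal's inequality in Hilbert space [16, Theorem 4.1]. For independent centered vectors and real $k\ge2$,
$$\mathbb E\Big\|\sum_j X_j\Big\|^k\le C^k\Big(\big(k\sum_j\mathbb E\|X_j\|^2\big)^{k/2}+k^k\sum_j\mathbb E\|X_j\|^k\Big). \tag{10}$$

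**Lemma 5.** *Let $X_j$ be independent centered $d_1\times d_2$ matrices, with $d_1+d_2\le e^{2\ell}$ and $\|X_j\|\le\delta$. Suppose $\sum\mathbb EX_jX_j^*$ and $\sum\mathbb EX_j^*X_j$ have norm at most $\sigma^2$. For $1\le k\le4\ell$ and $0<w\le1$,*
$$w\Big[\big\|\sum X_j\big\|\Big]_k\le C\big(\sigma\sqrt{w_\sharp\ell}+\delta w_\sharp\ell\big).$$

*Proof.* The matrix Bennett inequality [17, Theorem 6.1], applied to Hermitian dilations, implies that for every $\delta'\ge\delta$ and $u>0$,
$$\mathbb P\Big(\big\|\sum X_j\big\|\ge u\Big)\le(d_1+d_2)\Big(\frac{e\sigma^2}{\delta'u}\Big)^{u/\delta'} .$$
Take $\lambda=\log(e/w)$, $\delta'=\delta+\sigma\sqrt{\lambda/(w\ell)}$ and $u=v\delta'\ell/\lambda$, where $v\ge e^2$. The base of the power is at most $ew/v\le e^{-\lambda}$. So the probability is at most $e^{-(v-2)\ell}$. Integrating gives $[\|\sum X_j\|]_k\le C\delta'\ell/\lambda$, which is the claim. ∎

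We take $w=1$ in Lemma 5 unless stated otherwise.

Let $\zeta(Z)$ be the least $\zeta$ such that:

- the entries of $Z$ have modulus at most $\zeta\sqrt{\alpha\beta}$;
- its rows have norm at most $\zeta\sqrt\alpha$;
- its columns have norm at most $\zeta\sqrt\beta$.

Then $\zeta(E)\le1$.

Put $\|M\|_\circ=\omega\|M\|$ in case (b), and $\|M\|_\circ=\max\{\omega\|M\|,\|P_LMP_R\|\}$ in case (c). By the definition of $\Delta$,
$$|\langle QM,H\rangle|\le\|QM\|_\circ\,\Delta(H). \tag{11}$$
In case (c), formula (5) gives $\|PM\|\le2\|P_LMP_R\|$, so
$$\|QM\|_\circ\le3\|M\|_\circ. \tag{12}$$

**Lemma 6.** *Assume (b) or (c). Fix $Z$, and let $t\ge1$, $|J|=qN\ge m/(2t)$ and $1\le k\le4\ell$. Then*
$$\big[\|(I-\mathcal R_J)Z\|_\circ\big]_k\le C\varepsilon t\,\zeta(Z),\qquad 
\big[\|Z\|_J\big]_k\le C\big(\|Z\|_F+\zeta(Z)\sqrt{\alpha\beta\ell/q}\big).$$
*The first bound also holds for the sum $q^{-1}\sum_{j\in J}x_jZ_{f_j}\mathbf e_{f_j}$, where the $x_j$ are independent random signs.*

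*Proof.* Scale so that $\zeta(Z)=1$. The summands $q^{-1}Z_{f_j}\mathbf e_{f_j}$ have norm at most $\sqrt{\alpha\beta}/q$. Their two second-moment sums have norms at most $\alpha/q$ and $\beta/q$. Centering at most doubles the first bound and does not increase the other two. So Lemma 5 applies with $\delta=\sigma^2=(\alpha+\beta)/q$ and $w=\omega$.

In case (c), compressing by $P_L$ and $P_R$ changes these three bounds to $\sqrt{\alpha\beta ab}/q$, $\alpha b/q$ and $a\beta/q$. For the compressed sum, apply Lemma 5 with $\delta=\sigma^2=\nu/q$ and $w=1$.

Both $\omega_\sharp(\alpha+\beta)\ell/q$ and $\nu\ell/q$ are at most $2t\varepsilon^2$. This proves the first bound. The signed sum has the same parameters.

For the second bound, apply Lemma 5 to the scalar sum $\|Z\|_J^2-\|Z\|_F^2$, with $\delta=\alpha\beta/q$ and $\sigma^2=\delta\|Z\|_F^2$. ∎

## 5. Proof of (A) and (B)

**Inequality (A).** Apply Lemma 5 to the $N\times N$ matrix $P(\mathcal R_{[m]}-I)P$, with $\delta=\sigma^2=N\nu/m$. Its norm is at most $C\varepsilon\le1/2$ w.h.p. By (9),
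$$\|X\|_F\le2\|X\|_\Omega\qquad(X\in S). \tag{13}$$

Write $H=X+A+B$, with $X\in S$, attaining $\Delta(H)$. Then
$$\|H\|_F\le2\|H\|_\Omega+2\|A+B\|_\Omega+\|A+B\|_F .$$
Both $\|\cdot\|_\Omega$ and $\|\cdot\|_F$ are bounded by $\sqrt{N/m}\,\|\cdot\|_*$, and also by $\sqrt N\|\cdot\|_\infty$. In case (c) we have $\|A\|_\infty\le\sqrt{ab}\,\|A\|_*$, and otherwise $A=0$. So both norms of $A+B$ are at most $\gamma\sqrt{N/m}\,\Delta(H)$. This proves (A).

**Inequality (B).** In case (a), it follows from (A) and $\|H\|_1\le\sqrt N\|H\|_F$.

Assume (b) or (c). Let $\xi=\frac Nm\sum_jx_j\mathbf e_{f_j}$, with independent random signs $x_j$. We claim that
$$\big[\|P\xi\|_\infty\big]_{2\ell}\le C\varepsilon,\qquad \sqrt{r/N}\,\big[\|Q\xi\|_\circ\big]_{2\ell}\le C\varepsilon. \tag{14}$$

For the first claim, apply Lemma 5 to each entry of $P\xi$, with $\delta=\sigma^2=N\nu/m$. Taking the maximum over entries costs a factor $N^{1/(2\ell)}\le e$.

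For the second claim, note that $\alpha\ge r/n_1$ and $\beta\ge r/n_2$. So the constant matrix with entries $\sqrt{r/N}$ has $\zeta\le1$. In case (c), Lemma 6 and (12) now give the claim.

In case (b), let $(X_u)$ be an orthonormal basis of $S^\perp$. Then
$$\sum_f(Q\mathbf e_f)(Q\mathbf e_f)^*=\sum_uX_uX_u^*\preceq nI,$$
as one sees by completing the basis. The same holds with the adjoints on the left. Apply Lemma 5 to $Q\xi$ with $\delta=N/m$, $\sigma^2=nN/m$ and $w=\omega$. The second quantity in (14) is then at most
$$C\big(\sqrt{\omega\ell rn/m}+\omega\ell\sqrt{rN}/m\big).$$
This is at most $C\varepsilon$, because $\sqrt{rN}\le rn\le N(\alpha+\beta)$.

Now define
$$\mathcal N(H)=\frac{\|H\|_1}N+\frac{\Delta(H)}{\sqrt{rN}},\qquad 
W=\sup_{\mathcal N(H)\le1}\Big|\frac1N\sum_f|\operatorname{Re}H_f|-\frac1m\sum_j|\operatorname{Re}H_{f_j}|\Big| .$$
Symmetrization and the contraction principle for $x\mapsto|x|$ each cost a factor $2$ in $L^{2\ell}$ [18, Lemma 6.3 and Theorem 4.12]. With (11) and (14), they give
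$$[W]_{2\ell}\le4\Big[\sup_{\mathcal N(H)\le1}\frac{|\langle\xi,H\rangle|}N\Big]_{2\ell}
\le4\Big[\|P\xi\|_\infty+\sqrt{r/N}\,\|Q\xi\|_\circ\Big]_{2\ell}\le C\varepsilon .$$

So $W\le1/4$ w.h.p. Applying this to $H$ and to $iH$ gives
$$\frac{\|H\|_1}N\le\frac2m\sum_j|H_{f_j}|+\frac12\mathcal N(H)\le\frac{2\|H\|_{[m]}}{\sqrt N}+\frac12\mathcal N(H).$$
Rearranging and using (9) proves (B).

## 6. Proof of (C)

If $z=\sqrt r$, then (C) follows from Cauchy–Schwarz. This covers case (a). So assume
$$z=\sqrt{m/N}/(24\gamma)<\sqrt r .$$

### Case (b)

Put $p=m/N$ and $M=(I-\mathcal R_{[m]})E$. Hypothesis (b) gives $\nu\le p$. It also shows that $\ell\sqrt{\nu r/p}$ and $\ell\sqrt{\alpha\beta/p}$ are both at most $\varepsilon^2\sqrt p/\omega=24\varepsilon^2z$.

View $PM$ as a column vector. By Lemma 5,
$$\big[\|PM\|_F\big]_{2\ell}\le C\big(\sqrt{\ell\nu r/p}+\ell\sqrt{\alpha\beta\nu}/p\big)\le C\varepsilon^2z .$$
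Together with Lemma 6, this shows that each of the following holds w.h.p.:
$$\|PM\|_F\le z,\qquad \|E\|_{[m]}\le C\sqrt r,\qquad \omega\|M\|\le\tfrac1{24}.$$
Then $\|QM\|_\circ\le\frac1{24}+\omega z\le\frac1{12}$. The identity $E=\mathcal R_{[m]}E+QM+PM$, together with (11) and (9), proves (C).

### Case (c)

**Lemma 7.** *Let $J_1,\dots,J_t$ be disjoint subsets of $[m]$, each of size $qN$. Let $k\ge2$, and suppose $\theta:=\sqrt{k\nu/q}\le1$. Put $Z^0=E$ and $Z^u=P(I-\mathcal R_{J_u})Z^{u-1}$. Then, for $0\le u\le t$,*
$$[\zeta(Z^u)]_k\le e^{2\ell/k}(C\theta)^u,\qquad \big[\|Z^u\|_F\big]_k\le2\sqrt r\,(C\theta)^u .$$

*Proof.* Fix $Z$, and put $Z'=P(I-\mathcal R_J)Z$ with $|J|=qN$. Let $\mathcal L$ be a linear map into a Hilbert space, and let $v_f=\|\mathcal LP\mathbf e_f\|^2$. We have $k^kq^{1-k}=k\theta^{2k-2}\nu^{1-k}\le(2\theta)^k\nu^{1-k}$. So (10) gives
$$\mathbb E\|\mathcal LZ'\|^k\le(C\theta)^k\Big(\big(\nu^{-1}\sum_fv_f|Z_f|^2\big)^{k/2}+\nu^{1-k}\sum_fv_f^{k/2}|Z_f|^k\Big). \tag{15}$$
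We apply this to three choices of $\mathcal L$.

*One entry.* Put $\kappa_{f'f}=|\langle\mathbf e_{f'},P\mathbf e_f\rangle|^2/\nu$. This array is symmetric with row sums at most $1$. If $\mathcal L$ extracts entry $f'$, then $v_f=\nu\kappa_{f'f}\le\nu^2$. By (15) and Jensen's inequality,
$$\mathbb E|Z'_{f'}|^k\le(C\theta)^k\sum_f\kappa_{f'f}|Z_f|^k. \tag{16}$$

*One row.* Put $\pi_{ig}=c_{ig}/\nu$ and
$$\phi_g(Z)=\|Z_{g*}\|_2^k+\beta^{1-k/2}\sum_h|Z_{gh}|^k .$$
If $\mathcal L$ extracts row $i$, then $v_{(g,h)}\le\nu\pi_{ig}\le\nu^2/\beta$. So (15) and Jensen's inequality give
$$\mathbb E\|Z'_{i*}\|_2^k\le(C\theta)^k\sum_g\pi_{ig}\phi_g(Z).$$
By (6), $\sum_j\kappa_{(i,j),(g,h)}\le\pi_{ig}$. Summing (16) over row $i$ therefore yields
$$\mathbb E\phi_i(Z')\le(C\theta)^k\sum_g\pi_{ig}\phi_g(Z).$$

Since $\zeta(E)\le1$, we have $\phi_g(E)\le2\alpha^{k/2}$. The batches are independent and $\sum_g\pi_{ig}\le1$. Iterating gives
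$$\mathbb E\phi_i(Z^u)\le2\alpha^{k/2}(C\theta)^{ku}.$$
The definitions of $S$ and $\nu$ are symmetric in rows and columns. So we also have $\mathbb E\|Z^u_{*j}\|_2^k\le2\beta^{k/2}(C\theta)^{ku}$.

As $1/\beta\le n_2$,
$$\zeta(Z)^k\le n_2\alpha^{-k/2}\sum_i\phi_i(Z)+\beta^{-k/2}\sum_j\|Z_{*j}\|_2^k .$$
The first assertion follows, since $2N+2n_2\le e^{2\ell}$.

*The whole matrix.* Put $\chi(Z)=\|Z\|_F^k+\nu^{1-k/2}\sum_f|Z_f|^k$. Use (15) with $v_f\le\nu$, and sum (16) over all entries. This gives $\mathbb E\chi(Z')\le(C\theta)^k\chi(Z)$. Since $\alpha\beta\le\nu$, we have $\chi(E)\le2r^{k/2}$. Iteration proves the second assertion. ∎

**The certificate.** Let $\tau=\lceil\ell\rceil$, so that $\tau\le2\ell\le m$. For each $1\le t\le\tau$, let $\mathrm{Av}_t$ denote the average over all ordered families $(J_1,\dots,J_t)$ of disjoint subsets of $[m]$ of size $\lfloor m/t\rfloor$. With $Z^u$ as in Lemma 7, put
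$$Y_t=\mathrm{Av}_t\,\mathcal R_{J_t}Z^{t-1},\qquad M^{(t)}=\mathrm{Av}_t\,(I-\mathcal R_{J_t})Z^{t-1},\qquad y_t=\mathrm{Av}_t\|Z^{t-1}\|_{J_t}.$$

Let $G_u$ be the average of
$$P(I-\mathcal R_{\{j_u\}})\cdots P(I-\mathcal R_{\{j_1\}})E$$
over distinct indices $j_1,\dots,j_u$, with $G_0=E$. By multilinearity, $\mathrm{Av}_tZ^u=G_u$ whenever $u\le t$. Hence $G_{t-1}=Y_t+M^{(t)}$ and $PM^{(t)}=G_t$. Telescoping gives
$$E=\sum_{t=1}^\tau Y_t+\sum_{t=1}^\tau QM^{(t)}+G_\tau. \tag{17}$$

For the $t$-th term, use the moment order $k=2\tau/t\in[2,4\ell]$. Each batch has size at least $m/(2t)$. Therefore
$$\theta^2\le8\varepsilon^2,\qquad e^{2\ell/k}\le e^t,\qquad \alpha\beta\ell/q\le2t\varepsilon^2 .$$

By Minkowski's inequality, it suffices to estimate moments for one family of batches. Apply Lemma 6 to the last batch, conditionally on the earlier ones, and then apply Lemma 7. This gives
$$\big[\|M^{(t)}\|_\circ\big]_k\le(C\varepsilon)^t,\qquad [y_t]_k\le C\sqrt r\,(C\varepsilon)^{t-1}.$$
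Lemma 7 with $t=\tau$ also gives $\big[\|G_\tau\|_F\big]_2\le2\sqrt r\,(C\varepsilon)^\tau$.

The factor in (8) is at most $e^{3t}$. So, after enlarging $C$, each of these $2\tau+1$ random variables satisfies its bound w.h.p. For small $\varepsilon$, using (12) and $\tau\ge\log(2n)$, we obtain
$$\sum_t\|QM^{(t)}\|_\circ\le\frac18,\qquad \|G_\tau\|_F\le\frac1{24n}\le z .$$

Finally, $\|H\|_{J_t}\le\sqrt{2t}\,\|H\|_{[m]}$ for every family of batches. Hence
$$\sum_t|\langle Y_t,H\rangle|\le\sum_t\sqrt{2t}\,y_t\,\|H\|_{[m]}\le C\sqrt r\,\|H\|_{[m]} .$$
Pairing (17) with $H$, and using (11) and (9), proves (C).

In each case we used at most $2\tau+3\le7\ell$ high-probability events. This completes the proofs of Proposition 4 and Theorem 2. ∎

## 7. Proof of Theorem 3

Put $g=n/(\mu r)$ and $h=n/s$. Split $[n]$ into consecutive groups of size $h$. Let $P_L=P_R$ project onto the vectors that are constant on each group, and let $T=\{X:P_LXP_R=X\}$. Then $a=b=1/h$.

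Let $D_0$ have $r$ consecutive diagonal $g\times g$ blocks of ones, starting at position $(1,1)$, and zeros elsewhere. Obtain $D_1$ by negating the first $h$ rows of $D_0$. Both matrices lie in $T$, have rank $r$, and have $\alpha=\beta=1/g$.

*Part 1.* We adapt the missed-row argument of [2]. The two matrices differ in $gh=N/(\mu rs)\le N/2$ positions. All of these are unobserved with probability
$$\prod_{i=0}^{gh-1}\Big(1-\frac m{N-i}\Big)\ge\Big(1-\frac{2m}N\Big)^{gh}\ge e^{-4m/(\mu rs)}\ge n^{-1/2}.$$
On this event the data coincide. So the two failure probabilities sum to at least $n^{-1/2}$.

*Part 2.* Let $X$ be $D_0$ with its unobserved entries set to zero. It is feasible, and
$$\mathbb E\|X\|_\omega\le\frac{\mathbb E\|X\|_1}\omega=\frac{mrg^2}{\omega N}\le\frac{rg}2=\frac12\|D_0\|_\omega .$$
By Markov's inequality, $\|X\|_\omega<\|D_0\|_\omega$ with probability at least $1/2$. ∎

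## 8. A valid bound for the original penalty

The original estimator remains stable at the single-logarithm rate once a bias term is included. Proposition 1 shows that such a term cannot be omitted.

**Proposition 8.** *Let $T\neq\{0\}$, $\ell\ge\log(2n)$ and $m\ge C_0K\ell$. With probability at least $1-e^{-\ell}$, for every $\omega\in[0,1]$, every feasible minimizer $D^\omega$ of (1) satisfies*
$$\|D^\omega-D\|_F\le6\sqrt{N/m}\,\big(\omega\|P_TD\|_*+\|P_{T^\perp}D\|_*+\eta\big).$$

*Proof.* Put $H=D^\omega-D$. By orthogonality, optimality and the triangle inequality,
$$\|P_{T^\perp}H\|_F\le\|\omega P_TH+P_{T^\perp}H\|_*\le2\|\omega P_TD+P_{T^\perp}D\|_* .$$
The proof of (13) with $S=T$ used only $m\ge C_0K\ell$. It gives
$$\|H\|_F\le2\|H\|_\Omega+3\sqrt{N/m}\,\|P_{T^\perp}H\|_F .$$
Since $\|H\|_\Omega\le2\bar\eta$, the claim follows. ∎
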